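# A sharp folk theorem for time-inconsistent players

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated games with imperfect public monitoring between sophisticated players whose discounting need not be exponential. Under the rank conditions of Fudenberg, Levine and Maskin, a generic condition on the stage game, and public randomisation, we show that the folk theorem holds along a family of non-increasing discount sequences if and only if the sum of the *squared* weights diverges. The sum of the weights, which measures patience under perfect monitoring, is therefore the wrong index when actions are hidden. The positive result allows for preferences that vary across players and dates, and delivers the target payoff in expectation at every date. The proof replaces the continuation value by a family of promises, one for each future date. It also yields, under pairwise full rank, a single pure strategy profile that is an equilibrium for all large discount factors.

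&nbsp;

This paper is concerned with cooperation between players who cannot observe each other's actions and whose preferences are time-inconsistent. For exponential discounting the theory is classical. Abreu, Pearce and Stacchetti [1] showed that the continuation value is a sufficient state variable for perfect public equilibria. Fudenberg, Levine and Maskin [7] then proved the folk theorem: if the public signal statistically identifies deviations and deviators, patient players can attain every interior feasible and individually rational payoff.

Once discounting is not exponential, successive selves of a player rank continuation paths differently. Following Strotz [15], a sophisticated player anticipates this, and each self optimises against the behaviour of the later ones. The quasi-hyperbolic model of Laibson [11] and the hyperbolic model of Loewenstein and Prelec [12] are the leading examples. In general, no single continuation value then summarises the future.

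Repeated games between such players have mostly been studied under perfect monitoring. Chade, Prokopovych and Smith [4] developed recursive methods for quasi-hyperbolic discounting, and Obara and Park [13] described worst punishments under general discounting. Bernergård [2] proved folk theorems for present-biased players, in which patience may be measured by the sum of the discount weights. With imperfect signals, Cheng, McDonald and Ye [5] studied cartels under present bias.

The work closest to ours is Kim and Li [10], on time-dependent discounting with one-period discount factors that tend uniformly to one. Their constructive argument covers time-inconsistent players under perfect monitoring. Their recursive argument covers public monitoring, but they point out that it may not extend to time-inconsistent preferences. As far as we know, it has remained open whether the theorem of [7] holds for such players, and how patient they would have to be.

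### Our results

Let $f_k$ be the weight that a self puts on the payoff received $k$ periods later. Our main result, Theorem 3.5, states that an interior feasible and individually rational payoff is an equilibrium payoff as soon as $\sum_k f_k^2$ exceeds a constant that depends only on the game and on that payoff. Conversely, Proposition 2.1 gives, for any bound on $\sum_k f_k^2$, a game with the same rank properties in which cooperation is impossible. We draw three implications.

$(i)$ Hidden actions change the meaning of patience. The table lists some standard families, see Section 4.1.

| $f_k$, $k\ge1$ | $\sum_k f_k\to\infty$ | folk theorem under public monitoring |
|---|---|---|
| $\delta^k$, $\delta\uparrow1$ | yes | holds |
| $\beta\delta^k$, $\beta=(1-\delta)^q$, $\delta\uparrow1$ | iff $q<1$ | holds iff $q<1/2$ |
| $\delta^k(1+k)^{-q}$, $\delta\uparrow1$ | iff $q\le1$ | holds iff $q\le1/2$ |
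| $(1+k)^{-q}$, $q\downarrow1$ | yes | fails |

$(ii)$ The one-period discount factors need not approach one. Severe short-run impatience is compatible with the folk theorem.

$(iii)$ The equilibrium can be made independent of the discount factor. Cavounidis, Ghosh, Hörner, Solan and Takahashi [3] call such equilibria Blackwell equilibria, and prove a folk theorem for them when public monitoring has a product structure. Proposition 4.2 needs only pairwise full rank, and reaches the pure minmax.

The squares arise as follows. Suppose that today's signal moves the expected payoff $k$ periods ahead by $r_k$. The incentive created is $\sum_k f_kr_k$, while each date's payoff accumulates a variance $\sum_k r_k^2$, which must stay bounded. The best trade-off is $r_k\propto f_k$. The difficulty is that $\sum_k r_k$ is then large. An unlikely run of signals would push payoffs out of the feasible set, and equilibrium is required after such runs too.

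To handle this, we carry forward a whole family of promises under a pathwise constraint, and read current play off its diagonal. Hernández and Possamaï [8] use a state variable of this kind for a single time-inconsistent agent in continuous time. We keep each promise bounded by moving it orthogonally to itself, a date-by-date version of the enforcement on tangent hyperplanes in [7]. This provides incentives to all players but at most one. The remaining player is motivated through nearby dates, and plays a static best reply when these are exhausted. The negative result adapts the variance decomposition of Sugaya and Wolitzky [16], see also Fudenberg, Levine and Pesendorfer [6].

Section 1 sets out the model and Section 2 gives the negative result. Section 3 proves the folk theorem and Section 4 applies it. Auxiliary proofs are in the appendix.

**Notations:** $|\cdot|$ is the Euclidean norm, $|\cdot|_\infty$ the maximum norm, $(\mathbf e_j)$ the canonical basis of $\mathbb R^n$, and $\mathrm{co}$ the convex hull. For a sequence $f$, we write $\|f\|_2^2:=\sum_{k\ge1}f_k^2$.

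## 1 Problem statement

### 1.1 The stage game

The set of players is $I=\{1,\dots,n\}$, with $n\geq2$. Player $i$ has a finite action set $A_i$, and $A:=\prod_iA_i$. A profile $a\in A$ yields expected payoffs $g(a)\in[-1,1]^n$ and a public signal in a finite set $Y$, with law $\pi(\cdot|a)$. Both $g$ and $\pi$ extend to independent mixed profiles $\alpha$. Let

$$\underline v_i:=\min_{\alpha_{-i}}\max_{a_i}g_i(a_i,\alpha_{-i}),\qquad V^\star:=\{v\in\mathrm{co}\,g(A):v_i\ge\underline v_i,\ i\in I\}.$$

Let $\Pi_i=\Pi_i(\alpha)$ be the matrix with rows $\pi(\cdot|a_i,\alpha_{-i})$, $a_i\in A_i$. The profile $\alpha$ has *individual full rank* for $i$ if $\Pi_i$ has rank $|A_i|$. It has *pairwise full rank* for $j\ne l$ if the matrix obtained by stacking $\Pi_j$ and $\Pi_l$ has rank $|A_j|+|A_l|-1$.

**Assumption 1.1.** The set $V^\star$ has non-empty interior, and:

$(i)$ every pure profile has individual full rank for every player;

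$(ii)$ for every pair of players, some mixed profile has pairwise full rank;

$(iii)$ either $(a)$ every pure profile has pairwise full rank for every pair, or $(b)$ no player has two actions that give him the same payoff against every $a_{-i}$.

**Remark 1.2.** Apart from $(iii)$, these are the hypotheses of the minmax folk theorem in [7]. Condition $(iii)(b)$ holds for generic payoffs. We do not assume that the signal has full support.

### 1.2 The players' problem

The game is played at dates $t=0,1,\dots$ Unlike [7] and [10], we allow public randomisation: at the start of date $t$, everyone observes an independent uniform variable $\omega_t$. A public history is $h_t=(\omega_0,y_0,\dots,y_{t-1},\omega_t)$. A public strategy $\sigma_i$ maps public histories measurably to mixed actions.

The date-$t$ self of player $i$ has weights $f^i_{t,k}\ge0$, summable in $k$, with $f^i_{t,0}=1$. If he plays $a_i$ at $h_t$ and all other selves follow $\sigma$, he obtains

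$$J^i_t(h_t,a_i):=g_i(a_i,\sigma_{-i}(h_t))+\sum_{y\in Y}\pi(y|a_i,\sigma_{-i}(h_t))\sum_{k\ge1}f^i_{t,k}\,\mathbb E^\sigma[g_i(a_{t+k})\,|\,h_t,y_t=y].$$

The expectation is taken in the continuation game, so it is defined for every $(h_t,y)$.

**Definition 1.3.** A public profile $\sigma$ is an *equilibrium* if, for all $i$, $t$ and $h_t$, the mixed action $\sigma_i(h_t)$ is supported on the maximisers of $J^i_t(h_t,\cdot)$.

For $f^i_{t,k}=\delta_i^k$, the one-shot deviation principle shows that this is perfect public equilibrium. We say that the weights are *stationary* if they do not depend on $t$.

## 2 The square-summable case

We start with a prisoner's dilemma, which serves as a benchmark. Let $A_1=A_2=\{0,1\}$, where $1$ stands for cooperation, and let $Y=\{-1,1\}^2$. For $\kappa\in(0,1/2]$ and $j\neq i$, set

$$g_i(a)=a_j-\frac{a_i}2,\qquad \pi(y|a)=\frac{1+\kappa a_1y_1}2\cdot\frac{1+\kappa a_2y_2}2.\tag{2.1}$$

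The minmax payoffs are zero, and $V^\star$ has non-empty interior. At any profile, the rows of $\Pi_1$ and $\Pi_2$ span $(\mathbb R^2\otimes q_2)+(q_1\otimes\mathbb R^2)$, where $q_i$ is the law of $y_i$. This space has dimension three, so Assumption 1.1 holds.

**Proposition 2.1.** *Let $\bar B\ge1$ and $256\bar B\kappa^2<1$. Suppose that the players have stationary weights $f^1,f^2$ with $\|f^i\|_2^2\le\bar B$. Then, in every equilibrium of the game (2.1), both players almost surely defect at every date.*

The proof is in Appendix A.

**Remark 2.2.** If actions were observed, grim trigger would sustain cooperation as soon as $\sum_{k\ge1}f^i_k\ge1$ for both players. This sum can be arbitrarily large while $\|f^i\|_2\le1$. The proposition concerns public strategies, and makes no claim about selves who condition on their own past actions.

## 3 The folk theorem: general scenario

Throughout this section, Assumption 1.1 holds, and we fix $v\in\operatorname{int}V^\star$ and $B\ge1$. We consider numbers $1\ge\varphi_1\ge\dots\ge\varphi_K>0$ and weights such that

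$$\sum_{k=1}^K\varphi_k^2\ge M,\qquad \varphi_k\le f^i_{t,k}\le B\varphi_k,\quad i\in I,\ t\ge0,\ 1\le k\le K.\tag{3.1}$$

The constant $M$ will be chosen large. We first prescribe play as a function of artificial fair coins. We then generate these coins from the signals in a way that makes the prescription optimal. Lemmas 3.1 to 3.3 are proved in Appendix B.

### 3.1 Profiles and tests

**Lemma 3.1.** *There are $\rho\in(0,1]$, $\gamma>0$, a finite set $P$ of mixed profiles, and profiles $\alpha^{i,\pm}$, $i\in I$, such that:*

$(i)$ *every profile in $P$ has pairwise full rank for every pair, and $\mathrm{co}\,g(P)$ contains $\{w:|w-v|_\infty\le5\rho\}$;*

$(ii)$ *in $\alpha^{i,\pm}$, player $i$ plays a pure best reply, and $g_i(\alpha^{i,-})\le v_i-5\rho$, $g_i(\alpha^{i,+})\ge v_i+5\rho$;*

$(iii)$ *either every $\alpha^{i,\pm}$ has pairwise full rank for every pair, or every $\alpha^{i,\pm}$ has individual full rank for every player and player $i$ loses at least $\gamma$ by deviating from it.*

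Fix one of these finitely many profiles $\alpha$, and let $\mathcal D_j:=\{d\in\mathbb R^{A_j}:\alpha_j\cdot d=0\}$. A *test* is a vector $\beta\in\mathbb R^Y$ with $\pi(\cdot|\alpha)\cdot\beta=0$. For any test $\beta$ and any player $m$, we have $\Pi_m\beta\in\mathcal D_m$ and $|\Pi_m\beta|_\infty\le|\beta|_\infty$.

Pairwise full rank means that $\alpha_j^\top\Pi_j=\alpha_l^\top\Pi_l$ is the only linear relation among the rows of $\Pi_j$ and $\Pi_l$. The range of $\beta\mapsto(\Pi_j\beta,\Pi_l\beta)$ on $\mathbb R^Y$ then contains $\mathcal D_j\times\{0\}$. Hence there are linear maps $R_j$ and $R_{jl}$ from $\mathcal D_j$ to tests such that

$$\Pi_jR_jd=\Pi_jR_{jl}d=d,\qquad\text{and}\qquad\Pi_lR_{jl}d=0\ \text{ if $\alpha$ has pairwise full rank for $(j,l)$}.\tag{3.2}$$

Let $C_0\ge1$ bound the norms of all these maps, with respect to $|\cdot|_\infty$. Set

$$\theta:=\sqrt{\rho/8},\qquad\nu:=\frac1{4n^2},\qquad M_0:=\Big(\frac{24C_0}{\rho\theta}\Big)^2,$$

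and fix $\tau\in(0,\frac1{8n}]$ such that $16nC_0B\sqrt\tau\le\gamma/2$.

From now on, $C$ denotes a constant that may change from line to line. Such constants, and the meaning of "$M$ large", depend only on the game, $v$, $B$ and the choices above. They never depend on $K$, $\varphi$ or $f$.

Assume $M\ge M_0+2$. Let $L$ be the first index with $M_1:=\sum_{k\le L}\varphi_k^2\ge M_0$, and let $M_2:=\sum_{L<k\le K}\varphi_k^2$. Then $M_2\ge M-M_0-1\geq1$ and, by monotonicity,

$$L\varphi_{L+1}^2\le\varphi_{L+1}\sum_{k\le L}\varphi_k\le M_1\le M_0+1.\tag{3.3}$$

We call the lags $1,\dots,L$ *near* and the lags $L+1,\dots,K$ *far*. Define

$$b_k:=\frac{\theta\varphi_k}{\sqrt{M_1}}\ \text{ for near }k,\qquad r_k:=\frac{\nu\varphi_k}{\sqrt{M_2}},\quad w_k:=\frac{\varphi_k^2}{M_2}\ \text{ for far }k,$$

and extend these sequences by zero to all integers. Thus $\sum b_k^2=\theta^2$, $\sum r_k^2=\nu^2$ and $\sum w_k=1$. Finally, $\Lambda:=\rho\nu\sqrt{M_2}$ tends to infinity with $M$.

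### 3.2 The family of promises

Let $\mathcal C:=I\cup\{jl:j,l\in I,\ j\ne l\}$, and let $(\varepsilon_t)_{t\ge-K}$ be independent and uniform on $\{-1,1\}^{\mathcal C}$. We call $\varepsilon^i_t$ a near coin and $\varepsilon^{jl}_t$ a far coin. We write $\mathbb E_t$ for expectation conditional on $(\varepsilon_s)_{s<t}$.

Fix a unit vector $x_\circ\in\mathbb R^n$, and let $G_{jl}(x):=x_l(x_l\mathbf e_j-x_j\mathbf e_l)$. For every date $u\ge0$, set $x^u_t:=x_\circ$ for $t\le u-K$, and

$$x^u_{t+1}:=x^u_t+r_{u-t}\sum_{j\ne l}\varepsilon^{jl}_tG_{jl}(x^u_t),\qquad t\geq u-K.\tag{3.4}$$

The process $x^u$ is a martingale, and it is constant from time $u-L$ on. Define the promise for date $u$, and a vector $s(t)\in\mathbb R^n$, by

$$p_u:=v+\rho(x^u_u-x_\circ),\qquad s_l(t):=\sum_kw_k\big(x^{t+k}_{t,l}\big)^2.$$

The number $s_l(t)$ measures the room available at far dates to motivate the players other than $l$.

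**Lemma 3.2.** $(i)$ *For every realisation of the coins, $1\le|x^u_t|\le2$. Hence $\sum_ls_l(t)\ge1$ and $|p_u-v|_\infty\le3\rho$.*

$(ii)$ *For near $k$, $\mathbb E_t|s(t+k)-s(t)|_\infty\le C/\Lambda$.*

$(iii)$ *If $\tilde s$ is obtained by reversing one far coin of date $t$, then $\mathbb E_t|\tilde s(t+k)-s(t+k)|_\infty\le Cr_{L+1}$ for near $k$.*

We turn to the near coins. Let $e^i_t:=(\varepsilon^i_{t-1},\dots,\varepsilon^i_{t-L})$, and define functions on $\{-1,1\}^L$ by

$$\eta(e):=\rho\tanh\Big(\sum_kb_ke_k\Big),\qquad D_k(e^i_t):=\mathbb E_t[\varepsilon^i_t\,\eta(e^i_{t+k})],\qquad S:=\sum_{k\le L}\varphi_kD_k.$$

Let $\bar S:=\rho\sum_k\varphi_kb_k=\rho\theta\sqrt{M_1}$, so that $24C_0\le\bar S\le C$. Set $\chi:=\min\{1,2(1-S/\bar S)\}$. Note that $\chi<1$ implies $S>\bar S/2$.

**Lemma 3.3.** *We have $0\le D_k\le\rho b_k$, so that $\chi\in[0,1]$. For uniform $e$, $\mathbb E\chi(e)\le2\theta^2$. Reversing the $m$-th entry of $e$ changes $\eta(e)$ by at most $2\rho b_m$, and $\chi(e)$ by at most $4b_m$.*

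### 3.3 The prescribed play

Let $\psi(z):=\min\{1,(2-z/\tau)^+\}$, and define

$$\lambda_i(u):=\psi\Big(\max_{j\ne i}s_j(u)\Big),\quad i\in I,\qquad\lambda_0(u):=1-\sum_{i\in I}\lambda_i(u).$$

Since $\sum_ls_l\ge1$ and $\tau\le1/(8n)$,

$$\lambda_i(u)>0\quad\Longrightarrow\quad s_j(u)<2\tau\ \text{ for all }j\ne i,\ \text{ and }\ s_i(u)\ge3/4.\tag{3.5}$$

In particular, at most one of $\lambda_1,\dots,\lambda_n$ is positive, and $\lambda_0\ge0$. If $\lambda_0(u)>0$, then for every player $j$ there is some $l\ne j$ with $s_l(u)>\tau$.

Write $\eta_u:=(\eta(e^1_u),\dots,\eta(e^n_u))$. For $|z-v_i|\le5\rho$, let $\ell^i(z)$ be the point of the segment $[g(\alpha^{i,-}),g(\alpha^{i,+})]$ whose $i$-th coordinate is $z$. For a fixed vector $p$ with $|p-v|_\infty\le3\rho$, put

$$\zeta^i(p):=\frac{\mathbb E\big[\chi(e^i_u)\big(p+\eta_u-\ell^i(p_i+\eta(e^i_u))\big)\big]}{1-\mathbb E\chi(e^i_u)}.$$

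Its $i$-th coordinate vanishes. Both $p+\eta_u$ and $\ell^i$ take values in $[-1,1]^n$, so $|\zeta^i(p)|_\infty\le4\theta^2/(1-2\theta^2)\le\rho$.

At date $u$, a *label* $\iota\in\{0\}\cup I$ is drawn publicly with probabilities $\lambda(u)$. The profile $\alpha_u$ is then drawn publicly as follows.

- If $\iota=0$, it is drawn from $P$, with mean payoff $p_u+\eta_u$.
- If $\iota=i\in I$, then with probability $\chi(e^i_u)$ player $i$ *rests*: the profile is drawn from $\{\alpha^{i,-},\alpha^{i,+}\}$, with mean payoff $\ell^i(p_{u,i}+\eta(e^i_u))$.
- If $\iota=i$ and player $i$ does not rest, it is drawn from $P$, with mean payoff $p_u+\eta_u+\zeta^i(p_u)$.

These lotteries exist by Lemma 3.1. The mean payoff at date $u$, given the coins, is

$$\Gamma_u=\lambda_0(u)(p_u+\eta_u)+\sum_{i\in I}\lambda_i(u)\Big[\chi(e^i_u)\,\ell^i\big(p_{u,i}+\eta(e^i_u)\big)+\big(1-\chi(e^i_u)\big)\big(p_u+\eta_u+\zeta^i(p_u)\big)\Big].\tag{3.6}$$

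The variables $\lambda(u)$ and $p_u$ depend only on far coins. Since $\eta$ is odd, and by the definition of $\zeta^i$, the average of $\Gamma_u$ over the near coins of dates $u-L,\dots,u-1$ is $p_u$. The martingale property of $x^u$ therefore gives

$$\mathbb E\,\Gamma_u=v,\qquad\mathbb E_{t+1}\Gamma_u=v+\rho(x^u_{t+1}-x_\circ)\quad\text{for }u>t+L.\tag{3.7}$$

In particular, $\mathbb E_{t+1}\Gamma_u=v$ for $u>t+K$. The *stake* of the date-$t$ self of player $m$ in the coin $c\in\mathcal C$ is

$$Z^{m,c}_t:=\sum_{k=1}^Kf^m_{t,k}\,\mathbb E_t[\varepsilon^c_t\,\Gamma_{t+k,m}].$$

**Lemma 3.4.** *For $M$ large, the following hold at every date and for every realisation of the past coins.*

$(i)$ *$|Z^{m,i}_t|\le C$ for all $m,i\in I$.*

$(ii)$ *If $\lambda_i(t)>0$ and $\chi(e^i_t)<1$, then $Z^{i,i}_t\ge\bar S/4$.*

$(iii)$ *For $j\ne l$ and $m\notin\{j,l\}$,*

$$Z^{j,jl}_t\ge\Lambda s_l(t)-\frac C\Lambda,\qquad|Z^{l,jl}_t|\le B\Lambda\sqrt{s_j(t)s_l(t)}+\frac C\Lambda,\qquad|Z^{m,jl}_t|\le\frac C\Lambda.$$

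*Proof.* If $\tilde\Gamma$ is obtained by reversing $\varepsilon^c_t$, then $|\mathbb E_t[\varepsilon^c_t\Gamma_{t+k}]|_\infty\le\frac12\mathbb E_t|\Gamma_{t+k}-\tilde\Gamma_{t+k}|_\infty$.

$(i)$ By (3.7), far lags do not contribute to the stake in a near coin. For near $k$, reversing $\varepsilon^i_t$ affects (3.6) at $u=t+k$ only through the $k$-th entry of $e^i_{t+k}$. By Lemma 3.3, the change is at most $Cb_k$. Hence $|Z^{m,i}_t|\le CB\sum_k\varphi_kb_k\le C$.

$(ii)$ By (3.6),

$$\Gamma_{u,i}=W_u\,\eta(e^i_u)+W'_u,\qquad W_u:=1-\sum_{j\ne i}\lambda_j(u)\chi(e^j_u),$$

where neither $W_u$ nor $W'_u$ depends on the near coins of player $i$. Therefore

$$Z^{i,i}_t=\sum_{k\le L}f^i_{t,k}\,D_k(e^i_t)\,\mathbb E_t[W_{t+k}].$$

By (3.5), $s_i(t)\ge3/4$, whereas $W_{t+k}<1$ requires $s_i(t+k)<2\tau\le1/4$. Lemma 3.2$(ii)$ and Markov's inequality give $\mathbb E_t[W_{t+k}]\ge1-C/\Lambda\ge1/2$. Since $D_k\ge0$, we obtain $Z^{i,i}_t\ge S(e^i_t)/2\ge\bar S/4$.

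$(iii)$ For near $k$, reversing $\varepsilon^{jl}_t$ leaves $p_{t+k}$ unchanged. It affects $\Gamma_{t+k}$ only through $\lambda(t+k)$, which is a Lipschitz function of $s(t+k)$. By Lemma 3.2$(iii)$ and (3.3), the near lags contribute at most

$$CB\,r_{L+1}\sum_{k\le L}\varphi_k\le C/\Lambda$$

to each stake, in absolute value. For far $k$, (3.4) and (3.7) give $\mathbb E_t[\varepsilon^{jl}_t\Gamma_{t+k}]=\rho r_kG_{jl}(x^{t+k}_t)$. The $j$-th coordinate of $G_{jl}(x)$ is $x_l^2\geq0$, the $l$-th is $-x_jx_l$, and the others vanish. Since $\rho\varphi_kr_k=\Lambda w_k$, the result follows from (3.1) and the Cauchy–Schwarz inequality. ∎

### 3.4 Enforcing the prescribed play

**Theorem 3.5.** *Let Assumption 1.1 hold, and let $v\in\operatorname{int}V^\star$ and $B\ge1$. There is $M<\infty$ with the following property. For every $K$, every sequence $1\ge\varphi_1\ge\dots\ge\varphi_K>0$ and all weights satisfying (3.1), there is an equilibrium $\sigma$ with*

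$$\mathbb E^\sigma[g(a_t)]=v\quad\text{for every }t\ge0.$$

*Proof.* **Step 1: generating the coins.** The coins $\varepsilon_{-K},\dots,\varepsilon_{-1}$ are drawn from $\omega_0$. At date $t$, a separate part of $\omega_t$ is used for the draws of Section 3.3, and the players are asked to play $\alpha:=\alpha_t$.

As a function of the past coins and of these draws, we shall choose tests $(\beta^c)_{c\in\mathcal C}$ for $\alpha$ with $\sum_c|\beta^c|_\infty\le1$. Once $y_t$ is observed, a separate part of $\omega_{t+1}$ is used to draw $\varepsilon_t$. The value $\varepsilon\in\{-1,1\}^{\mathcal C}$ is drawn with probability

$$2^{-|\mathcal C|}\Big(1+\sum_{c}\beta^c(y_t)\,\varepsilon^c\Big).$$

This defines a public profile $\sigma$ at every public history.

Tests have mean zero under $\alpha$. So, from any public history on, the coins are independent and uniform under $\sigma$. Consequently, for $u>t$, the expected payoff at date $u$ given $(h_t,y_t,\varepsilon_t)$ is $\mathbb E_{t+1}\Gamma_u$. By (3.7), $\mathbb E^\sigma[g(a_t)]=v$ for all $t$.

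If player $m$ plays $a_m$ at date $t$, the law of $\varepsilon_t$ has density $1+\sum_c(\Pi_m\beta^c)(a_m)\varepsilon^c$ with respect to the uniform law. Let $\hat g_m(a_m):=g_m(a_m,\alpha_{-m})-g_m(\alpha)$, so that $\hat g_m\in\mathcal D_m$ and $|\hat g_m|_\infty\le2$. Lags beyond $K$ contribute a constant. Hence, up to a constant,

$$J^m_t(h_t,\cdot)=\hat g_m+\sum_{c\in\mathcal C}Z^{m,c}_t\,\Pi_m\beta^c.\tag{3.8}$$

The stakes do not depend on the tests, so the tests can be chosen one history at a time. We now drop $t$ from the notation. All tests not specified below are zero.

**Step 2: the near test.** Suppose that the label is $\iota=i\in I$ and that player $i$ does not rest. Then Lemma 3.4$(ii)$ applies, and we set

$$\beta^i:=-R_i\hat g_i/Z^{i,i}.$$

We have $|\beta^i|_\infty\le8C_0/\bar S\le1/2$. In all other cases, no near test is used.

**Step 3: the far tests.** Let $I':=I\setminus\{\iota\}$. Give each $j\in I'$ a partner $l(j)\ne j$ with $s_{l(j)}\ge\tau$, taking $l(j)=\iota$ if $\iota\ne0$. This is possible by (3.5) and the remarks following it. By Lemma 3.4$(iii)$, for $M$ large,

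$$z_j:=Z^{j,jl(j)}\ge\Lambda s_{l(j)}/2\ge\Lambda\tau/2.\tag{3.9}$$

For $m\in I'$, put $N_m:=\hat g_m+\sum_{i\in I}Z^{m,i}\Pi_m\beta^i\in\mathcal D_m$. Lemma 3.4$(i)$ gives $|N_m|_\infty\le C$. Moreover, $|N_m|_\infty\le2$ when the labelled player rests.

We look for tests of the form $\beta^{jl(j)}:=R_{jl(j)}d_j/z_j$, with $d_j\in\mathcal D_j$. The right-hand side of (3.8) vanishes for all $m\in I'$ if and only if

$$d_m+\sum_{j\in I'\setminus\{m\}}\frac{Z^{m,jl(j)}}{z_j}\,\Pi_mR_{jl(j)}d_j=-N_m,\qquad m\in I'.\tag{3.10}$$

Consider a term of the sum. If $m=l(j)$, then $\iota=0$, because $m\neq\iota$. Thus $\alpha\in P$, and the term vanishes by (3.2). If $m\ne l(j)$, its coefficient is at most $C/\Lambda^2$ in absolute value, by Lemma 3.4$(iii)$ and (3.9).

For $M$ large, the left-hand side of (3.10) is therefore the identity of $\prod_{m\in I'}\mathcal D_m$ plus an operator of norm at most $1/2$. So (3.10) has a solution, and

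$$\max_j|d_j|_\infty\le2\max_m|N_m|_\infty.$$

By (3.9), the far tests have total norm at most $C/\Lambda\le1/2$. Hence $\sum_c|\beta^c|_\infty\le1$, and every player in $I'$ is indifferent among all his actions.

**Step 4: the labelled player.** Let $\iota=i\in I$. All far tests in use are of the form $\beta^{ji}$.

Suppose first that $\alpha$ has pairwise full rank for every pair. Then $\Pi_i\beta^{ji}=0$ for all $j\neq i$. If player $i$ does not rest, Step 2 makes (3.8) vanish for him. If he rests, (3.8) equals $\hat g_i$, and $\alpha_i$ is a best reply.

In the remaining case, player $i$ rests and the second alternative of Lemma 3.1$(iii)$ holds. Then $|d_j|_\infty\le4$, and $s_j/s_i\le4\tau$ by (3.5). Lemma 3.4$(iii)$ and (3.9) give, for $M$ large,

$$\Big|\sum_{j\ne i}Z^{i,ji}\,\Pi_i\beta^{ji}\Big|_\infty\le\sum_{j\ne i}\Big(B\Lambda\sqrt{s_js_i}+\frac C\Lambda\Big)\frac{8C_0}{\Lambda s_i}\le16nC_0B\sqrt\tau+\frac C{\Lambda^2}\le\gamma.$$

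The vector on the left belongs to $\mathcal D_i$, so it vanishes at the prescribed pure action. At every other action, $\hat g_i\le-\gamma$. The prescribed action thus maximises (3.8). ∎

**Remark 3.6.** The weights may depend on the player and on the date. They need not be monotone, and they are unrestricted beyond lag $K$. Taking $\varphi\equiv1/2$ and $B=4$ covers every family of weights that tends to one at each fixed lag, uniformly in the date.

## 4 The folk theorem: examples

### 4.1 Players with a common discount sequence

A *discount sequence* is a non-negative, non-increasing, summable sequence $f$ with $f_0=1$. When all selves use $f$, we set $F:=\sum_{k\ge0}f_k$ and

$$\mathcal E(f):=\Big\{F^{-1}\sum_{k\ge0}f_k\,\mathbb E^\sigma[g(a_k)]:\sigma\text{ is an equilibrium}\Big\}.$$

We say that $f$ is *log-convex* if it is positive and $f_{k+1}/f_k$ is non-decreasing. This is the usual notion of decreasing impatience.

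**Corollary 4.1.** *For discount sequences $(f^{(m)})_{m\ge1}$, the following are equivalent:*

$(i)$ *$\|f^{(m)}\|_2\to\infty$;*

$(ii)$ *in every game satisfying Assumption 1.1, every $v\in\operatorname{int}V^\star$ belongs to $\mathcal E(f^{(m)})$ for all large $m$.*

*If the sequences are log-convex, these statements are also equivalent to:*

$(iii)$ *in every game satisfying Assumption 1.1, $\mathcal E(f^{(m)})\to V^\star$ in the Hausdorff distance.*

*Proof.* Theorem 3.5, with $B=1$ and $\varphi$ a truncation of $f^{(m)}$, shows that $(i)$ implies $(ii)$. If $(i)$ fails, Proposition 2.1 provides a game in which $\mathcal E(f^{(m)})\subseteq\{0\}$ along a subsequence. Then $(ii)$ and $(iii)$ fail.

The set $V^\star$ is compact and is the closure of its interior. To deduce $(iii)$ from $(ii)$, it thus suffices to show that $\mathcal E(f)\subseteq V^\star$ for log-convex $f$. Feasibility is clear.

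For individual rationality, define $(c_j)_{j\geq1}$ by $f_k=\sum_{j=1}^kc_jf_{k-j}$, $k\ge1$. Kaluza's theorem [9] states that all $c_j$ are non-negative when $f$ is log-convex and $f_0=1$. Summing over $k$ gives $\sum_jc_j=1-1/F$.

Fix an equilibrium and a player $i$. Let $U(h_t):=\sum_{k\ge0}f_k\mathbb E^\sigma[g_i(a_{t+k})|h_t]$, and let $\underline U$ be its infimum over all public histories. For every $(h_t,y)$,

$$\sum_{k\ge1}f_k\,\mathbb E^\sigma[g_i(a_{t+k})|h_t,y]=\sum_{j\ge1}c_j\,\mathbb E^\sigma[U(h_{t+j})|h_t,y]\ge(1-1/F)\,\underline U.$$

The date-$t$ self can play a static best reply, so $U(h_t)\ge\underline v_i+(1-1/F)\underline U$. Taking the infimum yields $\underline U/F\ge\underline v_i$. ∎

All the families in the table of the introduction are log-convex for $q\geq0$. In the quasi-hyperbolic case, $\|f\|_2^2=\beta^2\delta^2/(1-\delta^2)$. For $f_k=\delta^k(1+k)^{-q}$, the quantity $\|f\|_2^2$ increases to $\sum_{k\ge1}(1+k)^{-2q}$ as $\delta\uparrow1$, and this series diverges exactly when $q\le1/2$. Finally, $f_k=(1+k)^{-q}$ satisfies $\|f\|_2<1$ for every $q>1$. With these last weights, cooperation is impossible in the game (2.1) as soon as $\kappa<1/16$, although $F\to\infty$ as $q\downarrow1$.

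### 4.2 Players with unknown discount factors

In Theorem 3.5, the weights enter the strategies only through the tests. When the prescribed profiles are pure, this dependence can be removed. Let $V^{\rm p}$ be defined as $V^\star$, with $\underline v_i$ replaced by the pure minmax $\min_{a_{-i}}\max_{a_i}g_i(a)$.

**Proposition 4.2.** *Let Assumption 1.1 hold with alternative $(iii)(a)$, and let $v\in\operatorname{int}V^{\rm p}$. In Theorem 3.5, one can choose a pure profile $\sigma$ that is an equilibrium simultaneously for all weights satisfying (3.1) with the given $\varphi$ and $B$.*

*In particular, there are $\delta_0<1$ and a single pure public profile that is a perfect public equilibrium, with payoff $v$, for all $(\delta_1,\dots,\delta_n)\in[\delta_0,1)^n$.*

*Proof.* Lemma 3.1 holds with $P=A$ and pure profiles $\alpha^{i,\pm}$. Indeed, let $\alpha^{i,+}$ maximise $g_i$, and let $\alpha^{i,-}$ be a pure minmax profile at which $i$ best replies.

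Let $d^\circ_j\in\mathcal D_j$ be equal to $0$ at the prescribed action of player $j$, and to $-1$ elsewhere. Replace the tests of Steps 2 and 3 by

$$\beta^i:=\frac{12}{\bar S}R_id^\circ_i,\qquad\beta^{jl(j)}:=\frac1{2nC_0}R_{jl(j)}d^\circ_j.$$

As before, $\beta^i$ is used only when $i$ is labelled and does not rest. These tests have total norm at most one, and they do not depend on $f$.

We evaluate (3.8), which vanishes at the prescribed actions. The labelled player is unaffected by the far tests. If he rests, he plays a best reply. If not, a deviation gains him at most $2-3<0$, by Lemma 3.4$(ii)$.

For any other player, Lemma 3.4, (3.2) and (3.9) bound the gain from a deviation by

$$C+\frac C\Lambda-\frac{\Lambda\tau}{4nC_0},$$

which is negative for $M$ large. For the last statement, take $\varphi\equiv1/2$, $B=2$, $K\ge4M$ and $\delta_0=2^{-1/K}$. ∎

## Appendix

### A Proof of Proposition 2.1

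Fix an equilibrium, and let $\alpha_{i,t}$ be the probability that player $i$ cooperates given $h_t$. Put $q_t:=\mathbb P(\alpha_{1,t}>0)+\mathbb P(\alpha_{2,t}>0)$.

Fix a player $i$. For $u>t$, let $\Delta_{t,u}$ be the change in the expectation of $g_i(a_u)$, given $h_t$, when his date-$t$ action is switched from $0$ to $1$. Set

$$\xi_{t,u}:=\mathbb E[g_i(a_u)|h_t,y_t]-\mathbb E[g_i(a_u)|h_t],\qquad\varrho_t:=\frac{\kappa y_{i,t}}{1+\kappa\alpha_{i,t}y_{i,t}}.$$

The variable $\varrho_t$ has conditional mean zero, and $|\varrho_t|\le2\kappa$. By (2.1),

$$\Delta_{t,u}=\mathbb E\big[\varrho_t\,\mathbb E[g_i(a_u)|h_t,y_t]\,\big|\,h_t\big]=\mathbb E[\varrho_t\,\xi_{t,u}|h_t].$$

In particular, $|\Delta_{t,u}|\le1$.

For fixed $u$, the variables $(\xi_{t,u})_{t<u}$ are disjoint increments of a martingale with terminal value $g_i(a_u)$. This terminal value vanishes unless somebody cooperates at date $u$. Hence

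$$\sum_{t<u}\mathbb E[\Delta_{t,u}^2]\le4\kappa^2\sum_{t<u}\mathbb E[\xi_{t,u}^2]\le4\kappa^2\,\mathbb E[g_i(a_u)^2]\le4\kappa^2q_u.\tag{A.1}$$

Choose $N\ge1$ such that $\sum_{k>N}f^i_k\le1/4$ for both players. On $\{\alpha_{i,t}>0\}$, optimality requires $\sum_{k\ge1}f^i_k\Delta_{t,t+k}\ge1/2$, and therefore $\sum_{k\le N}f^i_k\Delta_{t,t+k}\ge1/4$. The Cauchy–Schwarz inequality then yields

$$\mathbb P(\alpha_{i,t}>0)\le16\bar B\sum_{k=1}^N\mathbb E[\Delta_{t,t+k}^2].\tag{A.2}$$

Let $\vartheta:=2^{-1/N}$, so that $\vartheta^t\le2\vartheta^{t+k}$ for $k\le N$, and let $Q:=\sum_t\vartheta^tq_t<\infty$. Multiply (A.2) by $\vartheta^t$, sum over $t$, and apply (A.1). This gives

$$\sum_t\vartheta^t\,\mathbb P(\alpha_{i,t}>0)\le128\bar B\kappa^2Q.$$

Adding over the two players, $Q\le256\bar B\kappa^2Q$. Hence $Q=0$. ∎

### B Proofs of Section 3

**Proof of Lemma 3.1.** The density arguments follow [7]. Choose $\rho$ such that $\{w:|w-v|_\infty\le6\rho\}\subseteq V^\star$.

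Each full rank condition says that some minor, which is a polynomial in $\alpha$, is non-zero. A polynomial that does not vanish identically on a product of simplices is non-zero on an open dense subset of it. By Assumption 1.1$(ii)$, the profiles with pairwise full rank for every pair are therefore dense.

For each $a\in A$, put in $P$ one such profile $\alpha$ with $|g(\alpha)-g(a)|_\infty\le\rho$. For every $\mu\in\mathbb R^n$,

$$\max_{\alpha\in P}\mu\cdot g(\alpha)\ge\mu\cdot v+5\rho\sum_i|\mu_i|,$$

which proves $(i)$.

Now fix $i$. By Assumption 1.1$(i)$, there is an open dense set of $\alpha_{-i}$ for which $(a_i,\alpha_{-i})$ has individual full rank for every player and every pure $a_i$. Under $(iii)(a)$, the same holds for pairwise full rank. Under $(iii)(b)$, we may require in addition that the numbers $g_i(a_i,\alpha_{-i})$, $a_i\in A_i$, be distinct.

The function $\alpha_{-i}\mapsto\max_{a_i}g_i(a_i,\alpha_{-i})$ is continuous. Its minimum is at most $v_i-6\rho$, and its maximum is at least $v_i+6\rho$. Choose $\alpha^{i,-}_{-i}$ and $\alpha^{i,+}_{-i}$ in the dense set, close to a minimiser and to a maximiser respectively, and complete them with pure best replies. Under $(iii)(b)$, these finitely many best replies are strict, which provides $\gamma$. Under $(iii)(a)$, take $\gamma=1$. ∎

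**Proof of Lemma 3.2.** $(i)$ We have $x\cdot G_{jl}(x)=0$ and $|G_{jl}(x)|\le|x|^2$. So, as long as $|x^u_t|\le2$,

$$|x^u_t|^2\le|x^u_{t+1}|^2\le|x^u_t|^2+16n^4r_{u-t}^2.$$

Since $16n^4\nu^2=1$, induction gives $1\le|x^u_t|^2\le2$.

$(ii)$ By $(i)$,

$$|s(t+k)-s(t)|_\infty\le4\sum_u|w_{u-t-k}-w_{u-t}|+4\sum_uw_{u-t-k}\,|x^u_{t+k}-x^u_t|.$$

The sequence $w$ has total variation $2w_{L+1}$. By (3.3), the first sum is thus at most $2Lw_{L+1}\le C/M_2$. Orthogonality of martingale increments and (3.3) give

$$\mathbb E_t|x^u_{t+k}-x^u_t|^2\le CLr_{L+1}^2\le C/M_2.$$

The claim follows, since $\sum_k w_k=1$ and $M_2\geq1$.

$(iii)$ Let $\tilde x$ be the family obtained after reversing the coin. For every $u$, we have $|\tilde x^u_{t+1}-x^u_{t+1}|\le8r_{L+1}$. Afterwards, both families are driven by the same coins, and the maps $G_{jl}$ are Lipschitz on the ball of radius $2$. Therefore, for $t'>t$,

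$$\mathbb E_t|\tilde x^u_{t'+1}-x^u_{t'+1}|^2\le(1+Cr_{u-t'}^2)\,\mathbb E_t|\tilde x^u_{t'}-x^u_{t'}|^2.$$

Since $\sum r_k^2=\nu^2$, we obtain $\mathbb E_t|\tilde x^u_{t+k}-x^u_{t+k}|\le Cr_{L+1}$. It remains to use

$$|\tilde s(t+k)-s(t+k)|_\infty\le4\sum_uw_{u-t-k}\,|\tilde x^u_{t+k}-x^u_{t+k}|.\qquad∎$$

**Proof of Lemma 3.3.** Let $T_k:=\sum_{m\ne k}b_m\varepsilon^i_{t+k-m}$. Then

$$D_k(e^i_t)=\frac\rho2\int_{-b_k}^{b_k}\mathbb E_t\big[\tanh'(T_k+z)\big]\,\mathrm dz.$$

Since $0\le\tanh'\le1$, we have $0\le D_k\le\rho b_k$.

Next, $\tanh'(x)\ge1-x^2$, and $\mathbb E[(T_k+z)^2]\le\theta^2$ for $|z|\le b_k$. Hence $\mathbb E D_k\ge\rho b_k(1-\theta^2)$. It follows that $\mathbb E S\ge(1-\theta^2)\bar S$, and so $\mathbb E\chi\le2\theta^2$.

Finally, reversing the $m$-th entry of $e^i_t$ changes $T_k$ by at most $2b_{k+m}\le2b_m$. Since $|\tanh''|\le1$, it changes $D_k$ by at most $2\rho b_kb_m$. It thus changes $S$ by at most $2b_m\bar S$, and $\chi$ by at most $4b_m$. The bound for $\eta$ follows from $|\tanh'|\le1$. ∎

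## References

[1] D. Abreu, D. Pearce and E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica*, 58:1041–1063, 1990.

[2] A. Bernergård. Folk theorems for present-biased players. SSE/EFI Working Paper 736, 2011. See also: Self-control problems and the folk theorem. *Journal of Economic Behavior & Organization*, 163, 2019.

[3] C. Cavounidis, S. Ghosh, J. Hörner, E. Solan and S. Takahashi. Blackwell equilibrium in repeated games. arXiv:2501.05481, 2025.

[4] H. Chade, P. Prokopovych and L. Smith. Repeated games with present-biased preferences. *Journal of Economic Theory*, 139:157–175, 2008.

[5] L. Cheng, S. McDonald and G. Ye. Cartelization under present bias and imperfect public signals. *Mathematical Social Sciences*, 123:77–86, 2023.

[6] D. Fudenberg, D. Levine and W. Pesendorfer. When are nonanonymous players negligible? *Journal of Economic Theory*, 79:46–71, 1998.

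[7] D. Fudenberg, D. Levine and E. Maskin. The folk theorem with imperfect public information. *Econometrica*, 62:997–1039, 1994.

[8] C. Hernández and D. Possamaï. Time-inconsistent contract theory. arXiv:2303.01601, 2023.

[9] T. Kaluza. Über die Koeffizienten reziproker Potenzreihen. *Mathematische Zeitschrift*, 28:161–170, 1928.

[10] D. Kim and X. Li. The folk theorem for repeated games with time-dependent discounting. *Mathematics of Operations Research*, 47:1631–1647, 2022.

[11] D. Laibson. Golden eggs and hyperbolic discounting. *Quarterly Journal of Economics*, 112:443–478, 1997.

[12] G. Loewenstein and D. Prelec. Anomalies in intertemporal choice: evidence and an interpretation. *Quarterly Journal of Economics*, 107:573–597, 1992.

[13] I. Obara and J. Park. Repeated games with general discounting. *Journal of Economic Theory*, 172:348–375, 2017.

[14] G. Mailath and L. Samuelson. *Repeated games and reputations*. Oxford University Press, 2006.

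[15] R. Strotz. Myopia and inconsistency in dynamic utility maximization. *Review of Economic Studies*, 23:165–180, 1955.

[16] T. Sugaya and A. Wolitzky. Monitoring versus discounting in repeated games. *Econometrica*, 91:1727–1761, 2023.
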